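\documentclass[11pt,a4paper]{article}
\usepackage{indentfirst}
\usepackage{mathrsfs}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}

\title{\bf A short proof of global existence for the NLKG\\ in super-critical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B.~Wang proved that the nonlinear Klein-Gordon equation (NLKG)
$$
\partial_t^2u+u-\Delta u+u^{1+\alpha}=0,\qquad \alpha\in\mathbb N,\ \ \alpha\geqslant 4/d,
$$
and the sinh-Gordon equation with $d\geqslant2$ have global solutions for large data in
$E^{\sigma,s}\times E^{\sigma-1,s}$, $s<0$, whose Fourier transforms are supported in the first
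octant. Here $\|g\|_{E^{\sigma,s}}=\|\langle\xi\rangle^\sigma2^{s|\xi|}\widehat g\|_{L^2}$.
We give one short proof of both theorems. An imaginary translation of $x$ preserves the equation,
makes the data smooth and makes their free evolution small. The Leibniz rule, H\"older's inequality
and the classical Strichartz inequality then produce the solution. There is no scaling, no dyadic
nonlinear estimate and no distinction of cases in $d$ or $\alpha$. The proof also gives scattering
and control of the solution space by the norm of the data. It applies to every $\sigma\in\R$ and
to every entire nonlinearity vanishing to order at least $1+4/d$ at the origin.
\end{abstract}

\section{Introduction}

This note concerns the nonlinear Klein-Gordon equation (NLKG)
\begin{align}\label{NLKG}
\partial_t^2u+u-\Delta u+f(u)=0,\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),
\end{align}
for a complex valued unknown on $\R^d\times\R$, $d\geqslant1$. The nonlinearity is an entire function
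\begin{align}\label{f}
f(u)=\sum_{m\geqslant1+\alpha}c_mu^m,\qquad \alpha\in\mathbb N,\quad \alpha\geqslant4/d.
\end{align}
The main examples are $\pm u^{1+\alpha}$ and, when $d\geqslant2$, $\sinh u-u$.

Scattering for small solutions of NLKG was studied by Strauss \cite{St1981}. At critical regularity
it was developed by Wang \cite{Wa1998} for powers and by Nakamura and Ozawa \cite{NaOz2001} for
exponential nonlinearities. Large and very rough data become accessible when their Fourier
transforms are supported in the first octant. This was shown for the Navier-Stokes, heat and
nonlocal Schr\"odinger equations in \cite{FGLW2021,CWW2023,CLW2022}, and for \eqref{NLKG} by Wang
\cite{Wa2023}. His proof rescales the equation so that the mass becomes a large parameter
$\lambda$. It requires dilation estimates in new Besov and Triebel spaces, Strichartz estimates
with explicit dependence on $\lambda$, and multilinear estimates divided according to frequency,
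dimension and power. Nakanishi and Wang \cite{NaWa2024} later obtained existence and uniqueness
for far more general equations and data. They use weights that change with time, whereas
\cite{Wa2023} gives a global space-time bound with one fixed weight.

We prove the two main theorems of \cite{Wa2023} again, in a stronger form. Apart from textbook
facts, we quote only two linear results, Propositions \ref{Str} and \ref{CK}. No nonlinear small
data theorem and no lemma of \cite{Wa2023} is assumed.

\subsection{Function spaces}

We follow the notation of \cite{Wa2023}. Thus $|\xi|=|\xi_1|+\dots+|\xi_d|$,
$\langle\xi\rangle=(1+\xi_1^2+\dots+\xi_d^2)^{1/2}$ and $\R^d_I=[0,\infty)^d$. For
$\sigma,s\in\R$, the space $E^{\sigma,s}$ consists of the generalized functions $g$ with
$\widehat g\in L^2_{\rm loc}$ and
$$
\|g\|_{E^{\sigma,s}}=\|\langle\xi\rangle^\sigma2^{s|\xi|}\widehat g\|_{L^2}<\infty .
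$$
Let $E^{\sigma,s}_+$ be the closed subspace where ${\rm supp}\,\widehat g\subset\R^d_I$, and let
$H^\sigma_+=E^{\sigma,0}_+$. The multiplier $2^{s|\nabla|}$, with symbol $2^{s|\xi|}$, maps
$E^{\sigma,s}_+$ isometrically onto $H^\sigma_+$. The exponent and the solution norm of
\cite{Wa2023} can be written as
\begin{align}\label{p}
p=2+\min\Big(\alpha,\frac4{d-1}\Big)\qquad(p=2+\alpha\ \mbox{ if } d=1),
\end{align}
$$
\|u\|_{X^{\sigma,s}_p}=
\Big(\sum_{j\geqslant0}2^{2\sigma j}\|\triangle_jv\|^2_{L^\infty_tL^2_x}\Big)^{1/2}
+\Big(\sum_{j\geqslant0}2^{(2\sigma-1)j}\|\triangle_jv\|^2_{L^p_{x,t}}\Big)^{1/2},
\qquad v=2^{s|\nabla|}u,
$$
where $\{\triangle_j\}_{j\geqslant0}$ is a smooth dyadic decomposition. For $\sigma=1/2$ this norm
is replaced by $\|v\|_{L^\infty_tH^{1/2}}+\|v\|_{L^p_{x,t}}$.

Put $\omega=(1-\Delta)^{1/2}$ and
$$
K(t)=\frac{\sin t\omega}{\omega},\qquad K'(t)=\cos t\omega,\qquad
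\mathscr AF(t)=\int_0^tK(t-\tau)F(\tau)\,d\tau .
$$
A {\it mild solution} on an interval $I\ni0$ is a function $u\in C(I;E^{\sigma',s'}_+)$, for some
$\sigma',s'\in\R$, such that
\begin{align}\label{mild}
u(t)=K'(t)u_0+K(t)u_1-\mathscr Af(u)(t).
\end{align}
The support condition, which is also imposed on the solutions in \cite{Wa2023}, is what gives
$f(u)$ a meaning; see Section \ref{spaces}.

\subsection{Main results}

\begin{thm}\label{main}
Let $d\geqslant1$, and let $f$ and $p$ be as in \eqref{f} and \eqref{p}. Let $\sigma\in\R$, $s<0$
and $(u_0,u_1)\in E^{\sigma,s}_+\times E^{\sigma-1,s}_+$, with
$\|u_0\|_{E^{\sigma,s}}+\|u_1\|_{E^{\sigma-1,s}}\leqslant M$.
\begin{itemize}
\item[\rm(i)] For some $s_0<s$, \eqref{NLKG} has a mild solution
$u\in C(\R;E^{\sigma,s_0}_+)\cap X^{\sigma,s_0}_p$. Every mild solution with the same data is a
restriction of $u$.
\item[\rm(ii)] As $t\to\pm\infty$, $(u,\partial_tu)$ scatters to solutions of the linear equation
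in $E^{\sigma,s_0}\times E^{\sigma-1,s_0}$.
\item[\rm(iii)] With $C$ depending only on $d,\sigma,\alpha,f$, one can take
$$
s-s_0=\begin{cases}
C(1+M)^{1/\kappa},\ \ \kappa=\frac d2-\frac{d+2}p, & \mbox{if } \alpha>4/d;\\[3pt]
1+C\varepsilon_0^{-1}\log(2+M), & \mbox{if } \widehat u_0=\widehat u_1=0
\mbox{ for } |\xi|<\varepsilon_0 .
\end{cases}
$$
On each of these two classes of data, the solution map is Lipschitz into $X^{\sigma,s_0}_p$. It
remains continuous if the data are given the weaker norm of
$E^{\sigma,s_0}\times E^{\sigma-1,s_0}$.
\end{itemize}
\end{thm}

The choice $\alpha=2$ gives the following.

\begin{cor}\label{sinh}
Let $d\geqslant2$, and let $f(u)$ be $\sinh u-u$, $\sin u-u$ or $e^{u^2}u-u$. Then Theorem
\ref{main} holds with $p=4$ for $d=2$ and $p=2+4/(d-1)$ for $d\geqslant3$.
\end{cor}

\begin{rem}
We compare these statements with \cite{Wa2023}.
\begin{itemize}
\item[(i)] Theorem 1.1 there is part (i) for $f(u)=u^{1+\alpha}$ and
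$\sigma\geqslant\max(d/2-2/\alpha,1/2)$, with the origin excluded from the Fourier supports when
$d\leqslant6$. Its exponent $2(d+1+\theta)/(d-1+\theta)$ for $\alpha=4/(d-1+\theta)$ equals
$2+\alpha$, in agreement with \eqref{p}.
\item[(ii)] Theorem 1.2 there is contained in Corollary \ref{sinh}. It assumes
$\sigma\geqslant d/2$, excludes the origin when $d\leqslant4$, and denotes $X^{\sigma,s}_p$ by
$Y^{\sigma,s}_r$.
\item[(iii)] Remark 1.3(i) there asserts scattering and continuous dependence. It also asserts
that $s_0$ depends only on the norms of the data if $d\geqslant5$, and on the norms and
$\varepsilon_0$ if $d\leqslant4$. Parts (ii) and (iii) cover these assertions, since
$\alpha>4/d$ whenever $d\geqslant5$.
\end{itemize}
\end{rem}

\subsection{Ideas in the proof}

On $H^\sigma_+$, the operator $2^{-h|\nabla|}$ with $h>0$ is the imaginary translation
$x\mapsto x+{\rm i}h\ln2\,(1,\dots,1)$. So it respects products and maps solutions to solutions.
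This fact is \cite[Lemma 4.1]{Wa2023}. Section 5 of that paper already points out that one can
make the data small by lowering $s$ and then quote a critical small data theory such as
\cite{Wa1998,NaOz2001}. That route leaves the nonlinear estimates to those papers. As noted
there, it also loses the control of $s_0$ by the norm when the support reaches the origin. Two
observations remove these drawbacks.

First, lowering $s$ makes the data {\it smooth} as well as small. Since the theorem allows
$s_0<s$, there is no reason to work at the regularity $\sigma$. We use a large integer number of
derivatives instead, and the whole nonlinear estimate becomes the Leibniz rule followed by
H\"older's inequality.

Second, only the {\it free evolution} of the data has to be small. Its $L^\infty_{x,t}$ norm is
$O(h^{-d/2})$, uniformly on bounded sets of data, and its $L^{2+4/d}_{x,t}$ norm stays bounded.
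So it is uniformly small in $L^p_{x,t}$ when $p>2+4/d$. This replaces the scaling argument.

The devices used in the iteration are classical. Working in a single Lebesgue space-time norm
goes back to \cite{Str1977,St1981}. Bounding half of the derivatives in $L^\infty$ is familiar
from the theory of small smooth solutions, cf.\ \cite{KlPo1983}. Requiring smallness of the free
evolution only is in the spirit of \cite{CaWe1990}.

\subsection{Notations and organization}

The Fourier transform is unitary, $\partial^\beta$ denotes spatial derivatives, and
$1/p+1/p'=1$. Space-time norms are taken over $\R^d\times\R$. Constants implicit in $\lesssim$
depend only on $d,\sigma,\alpha,f$. We fix
$$
q=2+4/d,\qquad \mbox{an even integer } N>\max(d,\sigma).
$$
By \eqref{p}, $q\leqslant p\leqslant2+\alpha$, and $p>q$ when $\alpha>4/d$. Sobolev's inequality
gives $H^N\subset W^{N/2,\infty}$, and $H^N$ is a Banach algebra.

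Section \ref{spaces} defines $f(u)$, Section \ref{linear} contains the linear estimates, and
Section \ref{global} proves Theorem \ref{main}. Section \ref{further} comments on the borderline
power.

\section{Products in $E^{\sigma,s}_+$}\label{spaces}

An exponential weight absorbs any polynomial one. Hence, for all $k,l\in\R$,
\begin{align}\label{emb}
E^{l,s}\subset E^{k,b}\quad\mbox{continuously if } b<s .
\end{align}
If $\widehat g_1,\widehat g_2\in L^2_{\rm loc}$ are supported in $\R^d_I$, their product is
defined by
\begin{align}\label{conv}
\widehat{g_1g_2}(\xi)=(2\pi)^{-d/2}\int\widehat g_1(\xi-\eta)\,\widehat g_2(\eta)\,d\eta .
\end{align}
Only the bounded set $0\leqslant\eta_j\leqslant\xi_j$, $j=1,\dots,d$, contributes. So the
integral converges, and it vanishes outside $\R^d_I$.

\begin{lemma}\label{algebra}
Let $b\in\R$. The series $f(g)=\sum c_mg^m$ defines a continuous map of $E^{N,b}_+$ into itself,
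and
$$
2^{b|\nabla|}f(g)=f(2^{b|\nabla|}g).
$$
On the right, $f$ acts pointwise on the bounded function $2^{b|\nabla|}g\in H^N_+$.
\end{lemma}

\begin{proof}
On the set that contributes to \eqref{conv} we have $2^{b|\xi|}=2^{b|\xi-\eta|}2^{b|\eta|}$.
Therefore the isometry $2^{b|\nabla|}:E^{N,b}_+\to H^N_+$ preserves products. The space $H^N_+$
is a closed subalgebra of $H^N\subset L^\infty$. Since $f$ is entire, its series converges
uniformly on bounded subsets of $H^N_+$.
\end{proof}

By \eqref{emb}, $f(g)$ is now defined for $g$ in any $E^{\sigma',s'}_+$. It does not depend on
the choice of $b$, because the Fourier transform of the series converges in $L^2_{\rm loc}$.
Fourier multipliers commute with each other, so Lemma \ref{algebra} gives:

\begin{cor}\label{transfer}
A function $u\in C(I;E^{N,b}_+)$ is a mild solution with data $(u_0,u_1)$ if and only if
$v=2^{b|\nabla|}u\in C(I;H^N_+)$ is a mild solution with data
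$(2^{b|\nabla|}u_0,2^{b|\nabla|}u_1)$.
\end{cor}

\section{Estimates for the linear equation}\label{linear}

\subsection{Strichartz estimates}

These are the two results that we quote.

\begin{prop}[Strichartz \cite{Str1977}; see also {\cite[Section 1]{COS2017}}]\label{Str}
Let $q\leqslant r\leqslant2+4/(d-1)$ if $d\geqslant2$, and $q\leqslant r<\infty$ if $d=1$. Then
$\|e^{\pm{\rm i}t\omega}g\|_{L^r_{x,t}}\leqslant C_{d,r}\|g\|_{H^{1/2}}$.
\end{prop}

\begin{prop}[Christ and Kiselev \cite{ChKi2001}]\label{CK}
Let $1\leqslant a<c<\infty$, and let $B:L^a_{x,t}\to L^c_{x,t}$ be bounded and linear. Then
$B^*F=\sup_{\theta\in\mathbb Q}|B(\chi_{\{t<\theta\}}F)|$ is also bounded from $L^a_{x,t}$ to
$L^c_{x,t}$.
\end{prop}

We measure solutions in $S$ and $W$, and right-hand sides in $R$, where
\begin{align*}
\|v\|_S&=\max\Big(\max_{|\beta|\leqslant N}\|\partial^\beta v\|_{L^p_{x,t}},\
\max_{|\beta|\leqslant N/2}\|\partial^\beta v\|_{L^\infty_{x,t}}\Big),\\
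\|v\|_W&=\|v\|_S+\|v\|_{L^\infty_tH^N},\qquad
\|F\|_R=\max_{|\beta|\leqslant N}\|\partial^\beta F\|_{L^{p'}_{x,t}} .
\end{align*}

\begin{lemma}\label{lin}
There is a constant $A$ such that, for $F\in C(\R;H^N)$,
$$
\|K'(t)v_0+K(t)v_1+\mathscr AF\|_W\leqslant A\big(\|v_0\|_{H^{N+1}}+\|v_1\|_{H^N}+\|F\|_R\big).
$$
\end{lemma}

\begin{proof}
Proposition \ref{Str} with $r=p$ handles the terms with $v_0$ and $v_1$. Its dual form says that,
for every interval $J$,
\begin{align}\label{dual}
\Big\|\int_Je^{\pm{\rm i}\tau\omega}F(\tau)\,d\tau\Big\|_{H^{-1/2}}
\lesssim\|F\|_{L^{p'}(\R^d\times J)} .
\end{align}
Since $K(t)=(e^{{\rm i}t\omega}-e^{-{\rm i}t\omega})/(2{\rm i}\omega)$, \eqref{dual} shows that
$\mathscr A$ maps $L^{p'}_{x,t}$ into $L^\infty_tH^{1/2}$. Together with Proposition \ref{Str},
it also shows that $BF=\int_\R K(t-\tau)F(\tau)\,d\tau$ maps $L^{p'}_{x,t}$ into $L^p_{x,t}$.
For test functions $|\mathscr AF|\leqslant2B^*F$, and $p'<p$. By Proposition \ref{CK} and
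density, $\mathscr A$ maps $L^{p'}_{x,t}$ into $L^p_{x,t}$ as well. Apply these bounds to the
derivatives of order at most $N$, and use $H^N\subset W^{N/2,\infty}$.
\end{proof}

\subsection{Smallness of the free solution}

Let $(u_0,u_1)$ be as in Theorem \ref{main}. For $h\geqslant1$ put
$$
(v_0,v_1)=2^{(s-h)|\nabla|}(u_0,u_1),\qquad z_h(t)=K'(t)v_0+K(t)v_1 .
$$

\begin{lemma}\label{small}
We have $z_h\in C(\R;H^N_+)$, $\|z_h\|_W<\infty$, and $\|z_h\|_S\to0$ as $h\to\infty$. Moreover,
\begin{align}
\|z_h\|_S&\lesssim2^{-h\varepsilon_0/2}M
&&\mbox{if } \widehat u_0=\widehat u_1=0\mbox{ for }|\xi|<\varepsilon_0,\label{gap}\\
\|z_h\|_S&\lesssim h^{-\kappa}M
&&\mbox{if } \alpha>4/d,\mbox{ where }\kappa=\tfrac d2\big(1-\tfrac qp\big)>0.\label{nogap}
\end{align}
\end{lemma}

\begin{proof}
The function
$G=2^{s|\xi|}(\langle\xi\rangle^\sigma|\widehat u_0|+\langle\xi\rangle^{\sigma-1}|\widehat u_1|)$
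satisfies $\|G\|_{L^2}\leqslant M$. For $h\geqslant1$,
\begin{align}\label{G}
\langle\xi\rangle^{N+1}|\widehat v_0|+\langle\xi\rangle^N|\widehat v_1|
=\langle\xi\rangle^{N+1-\sigma}2^{-h|\xi|}G\lesssim2^{-h|\xi|/2}G .
\end{align}
Hence $z_h\in C(\R;H^N_+)$, and Lemma \ref{lin} gives
$\|z_h\|_W\lesssim\|2^{-h|\xi|/2}G\|_{L^2}$. This implies \eqref{gap}. By dominated convergence,
it also implies $\|z_h\|_S\to0$.

Now let $|\beta|\leqslant N$. By \eqref{G} and Proposition \ref{Str} with $r=q$, we have
$\|\partial^\beta z_h\|_{L^q_{x,t}}\lesssim M$. By \eqref{G}, Fourier inversion and the
Cauchy-Schwarz inequality,
$$
\|\partial^\beta z_h\|_{L^\infty_{x,t}}\lesssim\|2^{-h|\xi|/2}G\|_{L^1}
\leqslant\|2^{-h|\xi|/2}\|_{L^2}\,M\lesssim h^{-d/2}M .
$$
The inequality $\|\cdot\|_{L^p}\leqslant\|\cdot\|_{L^q}^{q/p}\|\cdot\|_{L^\infty}^{1-q/p}$ now
yields \eqref{nogap}.
\end{proof}

\section{Global solution of NLKG}\label{global}

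\subsection{Estimate for the nonlinearity}

Put $L=\sum_m|c_m|\,m^{N+1}$, which is finite because $f$ is entire.

\begin{lemma}\label{nonlin}
If $v,w\in C(\R;H^N)$ and $\|v\|_S,\|w\|_S\leqslant\rho\leqslant1$, then
$$
\|f(v)-f(w)\|_R\leqslant L\rho\,\|v-w\|_S .
$$
\end{lemma}

\begin{proof}
Let $m\geqslant1+\alpha$ and $|\beta|\leqslant N$. By the Leibniz rule,
$\partial^\beta(w_1\cdots w_m)$ is a sum of at most $m^N$ products
$\partial^{\beta_1}w_1\cdots\partial^{\beta_m}w_m$ with $\beta_1+\dots+\beta_m=\beta$. In each
product, estimate a factor with the most derivatives in $L^p_{x,t}$. Every other factor has at
most $N/2$ derivatives, so its norm in $L^r_{x,t}$ is at most $\|w_j\|_S$ for all
$r\in[p,\infty]$. Take
$$
r=\frac{(m-1)p}{p-2},\qquad\mbox{so that}\qquad \frac1{p'}=\frac1p+\frac{m-1}r .
$$
Here $r\geqslant p$, because $m-1\geqslant\alpha\geqslant p-2$. H\"older's inequality gives
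$$
\|w_1\cdots w_m\|_R\leqslant m^N\|w_1\|_S\cdots\|w_m\|_S .
$$
Apply this to $v^m-w^m=\sum_{j=0}^{m-1}(v-w)v^jw^{m-1-j}$ and use $\rho^{m-1}\leqslant\rho$. We
obtain $\|v^m-w^m\|_R\leqslant m^{N+1}\rho\|v-w\|_S$. Multiply by $|c_m|$ and sum over $m$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

{\it Step 1. Existence.} Let $\delta=1/(2+4AL)$. By Lemma \ref{small} we can fix $h\geqslant1$
with $\|z_h\|_S\leqslant\delta$. Put $s_0=s-h$. The set
$$
\mathcal D=\{v\in C(\R;H^N_+):\ \|v\|_W<\infty,\ \|v\|_S\leqslant2\delta\}
$$
is complete for the metric $\|v-w\|_W$. For $v\in\mathcal D$ let
$\mathcal Tv=z_h-\mathscr Af(v)$, which belongs to $C(\R;H^N_+)$ by Lemma \ref{algebra} with
$b=0$. By Lemmas \ref{lin} and \ref{nonlin}, for $v,w\in\mathcal D$,
\begin{align}\label{contr}
\|\mathscr Af(v)-\mathscr Af(w)\|_W\leqslant2AL\delta\,\|v-w\|_S\leqslant\tfrac12\|v-w\|_S .
\end{align}
The choice $w=0$ shows that $\|\mathcal Tv\|_W<\infty$ and
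$\|\mathcal Tv\|_S\leqslant\delta+\delta$. So $\mathcal T$ is a contraction of $\mathcal D$ into
itself. Let $v$ be its fixed point. By Corollary \ref{transfer}, $u=2^{-s_0|\nabla|}v$ is a mild
solution of \eqref{NLKG} in $C(\R;E^{N,s_0}_+)\subset C(\R;E^{\sigma,s_0}_+)$.

Bernstein's inequality gives
$\|\triangle_jv\|_{L^\infty_tL^2_x}+\|\triangle_jv\|_{L^p_{x,t}}\lesssim2^{-jN}\|v\|_W$. Since
$N>\sigma$, summing over $j$ yields
\begin{align}\label{X}
\|u\|_{X^{\sigma,s_0}_p}\lesssim\|v\|_W<\infty .
\end{align}
For $\sigma=1/2$, \eqref{X} is immediate from the definitions.

\medskip
{\it Step 2. Uniqueness.} Let $\tilde u\in C(I;E^{\sigma',s'}_+)$ be a mild solution with the
same data, and take $b<\min(s',s_0)$. By \eqref{emb} and Corollary \ref{transfer},
$w=2^{b|\nabla|}u$ and $\tilde w=2^{b|\nabla|}\tilde u$ are mild solutions in $C(I;H^N_+)$ with
equal data. On a compact interval $J$ with $0\in J\subset I$ they are bounded functions, so
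$|f(w)-f(\tilde w)|\leqslant C_J|w-\tilde w|$. As $K(t)$ has norm at most $1$ on $L^2$,
$$
\|w(t)-\tilde w(t)\|_{L^2}\leqslant
C_J\Big|\int_0^t\|w(\tau)-\tilde w(\tau)\|_{L^2}\,d\tau\Big|,\qquad t\in J .
$$
Gronwall's inequality gives $\tilde w=w$, and hence $\tilde u=u$ on $I$. This proves (i).

\medskip
{\it Step 3. Scattering.} By the addition formula for the sine, $(v,\partial_tv)$ agrees at time
$t$ with the free solution whose data at time $0$ are
$$
\Big(v_0+\int_0^tK(\tau)f(v(\tau))\,d\tau,\ \ v_1-\int_0^tK'(\tau)f(v(\tau))\,d\tau\Big).
$$
Lemma \ref{nonlin} gives $\|f(v)\|_R<\infty$. Applying \eqref{dual} to $\partial^\beta f(v)$,
$|\beta|\leqslant N$, we see that this pair converges in $H^N\times H^{N-1}$ as $t\to\pm\infty$.
The free flow is unitary on that space, so $(v,\partial_tv)$ scatters there. Applying
$2^{-s_0|\nabla|}$ and using $N>\sigma$, we get (ii).

\medskip
{\it Step 4. Dependence on the data.} The only requirements on $h=s-s_0$ were $h\geqslant1$ and
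$\|z_h\|_S\leqslant\delta$. By \eqref{nogap} and \eqref{gap}, the two values in (iii) satisfy
them when $C$ is large. Consider two pairs of data in the same class, and mark the second with a
tilde. They share the same $h$, and \eqref{contr} gives
$\|v-\tilde v\|_W\leqslant2\|z_h-\tilde z_h\|_W$. By \eqref{X}, applied to the difference, and
Lemma \ref{lin},
$$
\|u-\tilde u\|_{X^{\sigma,s_0}_p}\lesssim
\|u_0-\tilde u_0\|_{E^{N+1,s_0}}+\|u_1-\tilde u_1\|_{E^{N,s_0}} .
$$
The Lipschitz bound now follows from \eqref{emb}. Continuity in the weaker norm follows from
$$
\|g\|^2_{E^{k,s_0}}\leqslant\|g\|_{E^{l,s_0}}\|g\|_{E^{2k-l,s_0}}
\lesssim\|g\|_{E^{l,s_0}}\|g\|_{E^{l,s}},
$$
used with $(k,l)=(N+1,\sigma)$ and $(N,\sigma-1)$. This proves (iii). \hfill$\Box$

\section{Further remarks on the initial data}\label{further}

Lemma 5.1 of \cite{Wa2023} shows that lowering $s$ cannot make the norm of the data uniformly
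small on a ball of $E^{\sigma,s}$, because $\widehat u_0$ may concentrate near the origin. This
does not conflict with \eqref{nogap}. Such data are spread out in $x$, and so their free evolution
is already small in $L^\infty_{x,t}$.

The gain in \eqref{nogap} disappears when $\alpha=4/d$, that is, for $(d,\alpha)=(1,4)$, $(2,2)$
and $(4,1)$. If in addition the Fourier support reaches the origin, parts (i) and (ii) of Theorem
\ref{main} still hold, but our $s_0$ depends on the data and not only on their norms. Such data
are excluded from Theorems 1.1 and 1.2 of \cite{Wa2023}. As in those theorems, the range
$\alpha<4/d$, which includes the sinh-Gordon equation in one dimension, is not treated.

\end{document}
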